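\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\PP}{{\mathbb{RP}}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\em #2}}

\begin{document}
\title{On the inverse of a blow-analytic homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

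\begin{abstract}
Let $f:(\R^n,0)\to(\R^n,0)$ be a homeomorphism whose inverse is blow-analytic. We prove that \emph{if the Jacobian determinant of $f$ is bounded, then it is bounded away from zero and $f$ is arc-analytic}. Consequently $f^{-1}$ is Lipschitz, or of class $C^k$, whenever $f$ is. These statements were known for semialgebraic $f$. In particular, we prove the conjecture of Fukui, Kurdyka and Parusi\'nski (2010) on the Jacobian of a homeomorphism that is blow-analytic in both directions.

The proof requires an additive invariant that does not rely on Zariski closures of images. We show that \emph{the virtual Poincar\'e polynomial of analytically constructible sets is invariant under analytic bijections}, and that the associated measure on arcs is countably additive. Both facts come from a filtration on subanalytic chains, defined by changing signs in Puiseux series.
\end{abstract}
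\maketitle

\section{Introduction}\label{s1}

A map between real analytic manifolds is \emph{arc-analytic} if it sends analytic arcs to analytic arcs \cite{ku1}. It is \emph{blow-analytic} if it becomes analytic after composition with a locally finite sequence of blowings-up with smooth nowhere dense centers. Maps of this kind were introduced by Kuo \cite{kuo} to classify real singularities. Blow-analytic maps are subanalytic and arc-analytic. The converse holds for semialgebraic maps, and it holds for subanalytic maps if local blowings-up are allowed \cite{bm2,pa}.

The homeomorphism $x\mapsto x^3$ shows that neither property passes to the inverse, so one looks for an inverse mapping theorem. Fukui, Kurdyka and Paunescu \cite{fkp1} proved that the inverse of a subanalytic, arc-analytic, bi-Lipschitz homeomorphism is arc-analytic. One-sided bounds are harder to use. For a \emph{semialgebraic} homeomorphism $f:(\R^n,0)\to(\R^n,0)$, Fukui, Kurdyka and Parusi\'nski \cite[Thms.~1.3 and 1.1]{fkp} proved the following, answering a question from \cite{fp}.
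\begin{itemize}
\item[(A)] If $f$ and $f^{-1}$ are blow-analytic and $\det(df)$ is bounded, then $\det(df)$ is bounded away from zero.
\item[(B)] If $f$ is Lipschitz and $f^{-1}$ is blow-analytic, then $f^{-1}$ is Lipschitz and $f$ is blow-analytic.
\end{itemize}
They conjectured in \cite[\S1.2]{fkp} that (A) and (B) hold without semialgebraicity, and checked this for (A) when $n=2$. They also proposed a common strengthening.
\begin{itemize}
\item[(C)] If $f^{-1}$ is blow-analytic and $\det(df)$ is bounded, then $\det(df)$ is bounded away from zero and $f$ is blow-analytic.
\end{itemize}
Campesato \cite{ca} proved (C) for semialgebraic maps, also on singular algebraic sets, and the theory was developed further in \cite{cfkp}.

These proofs measure sets of arcs with the virtual Poincar\'e polynomial of McCrory--Parusi\'nski \cite{mp1,mp2} and Fichou \cite{fi}. The authors of \cite{fkp} point to the lack of such an invariant as the obstacle in the analytic case. Totaro \cite{to} did define virtual Betti numbers for compactified real analytic spaces, and Fichou--Shiota \cite{fs} approximate sequences of analytic blowings-up by Nash ones. However, one has to cut a jet space into \emph{images} of analytic sets, and such an image need not lie in an analytic set of the same dimension. Arc-symmetric closures do not help either, since a short analytic arc can be dense in the ambient manifold for that topology \cite{ad}.

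\subsection{Main results}

\subsubsection{The inverse mapping theorem}
Let $V\subset\R^n$ be open and let $M$ be an analytic manifold of pure dimension $n$. A proper surjective analytic map $\tau:M\to V$ is \emph{one-sheeted} if its critical locus is nowhere dense and $\tau$ is injective outside it. It is a \emph{weak modification} if, in addition, every analytic arc not contained in some fixed closed nowhere dense subanalytic set lifts to an analytic arc of $M$. Compositions of blowings-up are weak modifications, and so are Kuo's real modifications (see \cite[\S3]{fkp}). A map on $V$ is \emph{weakly blow-analytic} if its composition with some weak modification is analytic. Bounds on Jacobians always refer to the dense open set where the map is analytic.

\begin{thm}[Inverse mapping theorem]\label{main}
Let $g:V\to V'$ be a homeomorphism between open subsets of $\R^n$, and let $\sigma:M\to V$ be a weak modification such that $g\circ\sigma$ is analytic. Assume that $|\det(dg)|\geq c$ for some $c>0$. Then:
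\begin{itemize}
\item[(i)] $\det(dg)$ is bounded near each point of $V$.
\item[(ii)] $g\circ\sigma$ is a weak modification, so $g^{-1}$ is weakly blow-analytic.
\item[(iii)] $g^{-1}$ is arc-analytic.
\end{itemize}
\end{thm}

\begin{cor}\label{conj}
Let $f:(\R^n,0)\to(\R^n,0)$ be a homeomorphism such that $f^{-1}$ is blow-analytic.
\begin{itemize}
\item[(i)] If $\det(df)$ is bounded, then it is bounded away from zero, and $f$ is weakly blow-analytic and arc-analytic.
\item[(ii)] If $f$ is Lipschitz, then so is $f^{-1}$.
\item[(iii)] If $f$ is of class $C^k$, where $k=1,2,\ldots,\infty,\omega$, then so is $f^{-1}$.
\end{itemize}
\end{cor}

\begin{remark}
Corollary \ref{conj} proves conjecture (A) in full, as well as the Lipschitz and Jacobian assertions of (B) and (C). We obtain the clause `$f$ is blow-analytic' of (B) and (C) only in the weaker form stated in (i). We do not know whether the weak modification that makes $f$ analytic can be replaced by a sequence of global blowings-up with smooth centers.
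\end{remark}

\subsubsection{The virtual Poincar\'e polynomial}
An \emph{analytic set} is the zero set of a global analytic function on a manifold. A set is \emph{constructible} if it is a finite union of differences of compact analytic sets. A \emph{morphism} of constructible sets is the restriction of an analytic map between the ambient manifolds.

\begin{thm}\label{beta}
There is a unique way to assign a polynomial $\beta(X)\in\Z[u]$ to each constructible set $X$ so that:
\begin{itemize}
\item[(i)] $\beta$ is additive on finite partitions into constructible sets.
\item[(ii)] $\beta(X)=\beta(Y)$ if there is a bijective morphism $X\to Y$.
\item[(iii)] $\beta(M)=\sum_q\dim H_q(M;\F)u^q$ if $M$ is a compact manifold.
\end{itemize}
Moreover $\beta(X\times Y)=\beta(X)\beta(Y)$. If $X\neq\varnothing$, then $\beta(X)$ has degree $\dim X$ and positive leading coefficient.
\end{thm}

What is new with respect to \cite{to} is (ii). The inverse of the bijection may be discontinuous along a Zariski dense set, so one cannot reduce to isomorphisms by stratifying. We deduce (ii) from a countable additivity statement, Theorem \ref{count}, which is also what the application needs.

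\subsection{Structure of the article}
Section \ref{s2} collects the standard facts that we use. In Section \ref{s3} we filter subanalytic chains and compute the graded complex of a compact manifold. The filtration is modelled on the Nash constructible filtration of \cite{mp2}, and it is defined by a test in the spirit of the fan criterion of \cite{bo}. Theorem \ref{beta} and countable additivity are proved in Section \ref{s4}, by a descent argument related to that of Gillet--Soul\'e \cite{gs}. Section \ref{s5} contains a change of variables formula and the proof of Theorem \ref{main}. Its final comparison of integrals follows \cite{fkp,ca}.

\section{Preliminaries on constructible and subanalytic sets}\label{s2}

Manifolds are real analytic, and their components may have different dimensions. By Grauert's theorem each manifold $M$ is a closed submanifold of some $\R^N$. We write $\rho$ for the nearest point retraction of a neighborhood onto $M$. In Sections \ref{s2}--\ref{s4}, subanalytic subsets of $M$ are relatively compact and subanalytic subsets of $\R^a$ are globally subanalytic. General references are \cite{bm1,vdd}.

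\subsection{Constructible sets}
A constructible set is \emph{locally closed} if it is a difference of two compact analytic sets. Constructible sets are stable under boolean operations, products and fiber products, and locally closed sets are stable under the last two. We regard $\R^a$ as a subset of $(\PP^1)^a$. As in \cite[\S3.2]{abf}, we describe subsets of $M\times\R^a$ by polynomials with global analytic coefficients. If $X\subset M$ is constructible, then a subset of $X\times\R^a$ defined by finitely many conditions $P=0$ or $P\neq0$, with $P\in\an(M)[v_1,\ldots,v_a]$, is constructible.

The decomposition into irreducible components \cite{wb} and resolution of singularities \cite{hi} give the following.

\begin{lem}\label{res}
Each constructible set $X\neq\varnothing$ has an open, locally closed subset $X^\circ$ with $\dim(X\setminus X^\circ)<\dim X$ and the following property. There are a compact manifold $\ol G$ of pure dimension $\dim X$, a nowhere dense analytic set $D\subset\ol G$, and a morphism $\ol G\setminus D\to X^\circ$ that is a homeomorphism.
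\end{lem}

\subsection{Subanalytic chains}
A \emph{$k$-chain} of $M$ is a subanalytic set $A$ of dimension $\leq k$, taken modulo sets of dimension $<k$. Under symmetric difference the $k$-chains form an $\F$-vector space $C_k(M)$. The boundary $\partial$ is computed in any subanalytic triangulation, and $C_*(M)$ computes $H_*(M;\F)$. For an analytic map $f$, the chain $f_*A$ consists of the points that have an odd number of preimages in $A$. The operation $f_*$ is functorial and commutes with $\partial$.

\subsection{Puiseux series}\label{puiseux}
A \emph{cusp} of $\R^r$ is a set $\{0<t_1<\veps,\ 0<t_i<t_{i-1}^b\text{ for }2\leq i\leq r\}$. Let $K_r$ be the ring of germs, along the cusps, of the functions
$$
t^\lambda\,h\big(t_1^{1/m},(t_2/t_1^b)^{1/m},\ldots,(t_r/t_{r-1}^b)^{1/m}\big),
$$
where $\lambda\in\Q^r$, $b,m\geq1$ are integers, and $h$ is a convergent power series. Each element has a unique expansion $\sum a_\lambda t^\lambda$. Order the exponents lexicographically, starting from the last coordinate. After enlarging $b$, a non-zero element is its leading monomial times a series $h$ with $h(0)\neq0$. Thus $K_r$ is an ordered field, stable under roots of positive elements and under restricted analytic functions.

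By \cite[\S2]{dmm}, each subanalytic function is piecewise given by finitely many \emph{terms}, that is, compositions of polynomials, restricted analytic functions, inverses and roots. The pieces are defined by sign conditions on terms. Hence each subanalytic function on $\R^r$ agrees on some cusp with an element of $K_r$, and each subanalytic set either contains a cusp or is disjoint from one.

A \emph{point of $M$ over $K_r$} is an element $x\in K_r^N$ that maps some cusp into a compact subset of $M$. We write $x\in A$ if it maps some cusp into the subanalytic set $A$. The \emph{rank} of $x$ is the rank of the matrix $(t_j\,\partial x_i/\partial t_j)$. It is the least dimension of a subanalytic set that contains $x$.

Let $\Lambda(x)\subset\Q^r$ be the finitely generated group spanned by the exponents that occur in $x$. For such a group $\Lambda$ put $\Lambda^\vee:=\operatorname{Hom}(\Lambda,\{\pm1\})$, which is an $\F$-vector space of dimension $\rk\Lambda$. The \emph{twist} of $x=\sum a_\lambda t^\lambda$ by $\chi\in\Lambda(x)^\vee$ is
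$$
x^\chi:=\sum\chi(\lambda)a_\lambda t^\lambda.
$$
The twists of $x$ are pairwise different, and they have the same rank and the same group as $x$. Twisting commutes with substitution in convergent power series. Therefore $x^\chi$ is a point of $M$, and for each analytic map $f$
\begin{equation}\label{twist}
\Lambda(f(x))\subset\Lambda(x),\qquad f(x^\chi)=f(x)^\chi.
\end{equation}
In particular, a constructible set contains either all the twists of $x$ or none of them.

\subsection{Arcs close to a nowhere dense set}
The $l$-jets of arcs at $0\in\R^n$ form the space $\R^{nl}$.

\begin{lem}\label{thin}
Let $\Sigma\subset\R^n$ be a bounded nowhere dense subanalytic set. The $l$-jets of the analytic arcs $\eta$ at $0$ such that $\dist(\eta(t),\Sigma)=O(t^{l+1})$ as $t\to0^+$ lie in a subanalytic set of codimension $\geq l$. In particular, each jet is the jet of an analytic arc $\eta$ with $\eta(t)\notin\Sigma$ for small $t>0$.
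\end{lem}
\begin{proof}
By \cite[Thm.~A]{ku2}, $\Sigma$ lies in finitely many sets, each of which is, in suitable linear coordinates, the graph $x_n=\varphi(x')$ of a subanalytic Lipschitz function. For one of them we have $\eta_n(t)-\varphi(\eta'(t))=O(t^{l+1})$. As $\varphi$ is Lipschitz, this is a subanalytic condition on the $l$-jet of $\eta$, and under it the $l$-jet of $\eta'$ determines that of $\eta_n$. For the last assertion, note that prescribing a $k$-jet is a condition of codimension $nk$, and take $l>nk$.
\end{proof}

\section{The degree of a subanalytic chain}\label{s3}

Let $c\in C_k(M)$ be represented by $A$. For a point $x$ of rank $k$, put $c(x):=1$ if $x\in A$ and $c(x):=0$ otherwise. This does not depend on the choice of $A$. We say that $c$ has \emph{degree $\leq d$} if, for each $r$ and each point $x$ of rank $k$ over $K_r$, the function
$$
\Lambda(x)^\vee\to\F,\qquad\chi\mapsto c(x^\chi)
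$$
is a polynomial of degree $\leq d$. These chains form a subspace $F^dC_k(M)$, which is zero for $d<0$. For a constructible set $X\subset M$, we denote by $F^dC_k(X)$ the subspace of chains represented by subsets of $X$. For example, a compact $k$-dimensional manifold has degree $0$ as a chain of itself, and $[0,1]^k\subset\R^k$ has degree $k$.

\subsection{Operations on chains}

\begin{lem}\label{sum}
Let $c\in F^dC_k(M)$, let $\Lambda\subset\Q^r$ be finitely generated and let $s\geq0$. Let $X_\chi$, for $\chi\in\Lambda^\vee$, be pairwise disjoint sets of points of rank $k$ over $K_r$, only finitely many of which satisfy $c(x)=1$. Assume that each $x\in X_\chi$ satisfies
$$
\Lambda\subset\Lambda(x),\quad\rk\Lambda(x)\geq\rk\Lambda+s,\quad x^\psi\in X_{\chi\cdot\psi|_\Lambda}\ \text{ for all }\psi\in\Lambda(x)^\vee.
$$
Then the function $\chi\mapsto\sum_{x\in X_\chi}c(x)$ has degree $\leq d-s$.
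\end{lem}
\begin{proof}
The union of the sets $X_\chi$ splits into orbits under twisting. Up to a translation, the orbit of $x$ contributes the sum of $\psi\mapsto c(x^\psi)$ over the fibers of the linear restriction map $\Lambda(x)^\vee\to\Lambda^\vee$. Let $a$ and $b$ be the dimensions of its kernel and its cokernel, so that $a-b\geq s$. Summing over $a$ variables lowers the degree by at least $a$. Extending by zero from a subspace of codimension $b$ raises it by at most $b$.
\end{proof}

\begin{prop}\label{ops}
Let $c\in F^dC_k(M)$.
\begin{itemize}
\item[(i)] If $X$ is constructible, then $c\cap X$ has degree $\leq d$.
\item[(ii)] If $\theta\in\an(M)$, then $c\cap\{\theta>0\}$ has degree $\leq d+1$.
\item[(iii)] If $f:M\to M'$ is analytic, then $f_*c$ has degree $\leq d$.
\item[(iv)] $\partial c$ has degree $\leq d-1$.
\item[(v)] If $f:X\to X'$ is an injective morphism and $\dim(X'\setminus f(X))<k$, then $f_*:F^dC_k(X)\to F^dC_k(X')$ is bijective.
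\end{itemize}
\end{prop}
\begin{proof}
Let $A$ represent $c$. Assertion (i) follows from \eqref{twist}. For (ii), either $\theta(x)=0$, or $\theta(x)$ has a leading term $at^\lambda$ and $\theta(x^\chi)$ has the sign of $a\chi(\lambda)$.

(iii) Let $y$ be a point of $M'$ of rank $k$, and let $X_\chi$ be the set of points $x$ of rank $k$ with $f(x)=y^\chi$. The points with infinitely many preimages in $A$ form a set of dimension $<k$, so $(f_*c)(y^\chi)=\sum_{x\in X_\chi}c(x)$. By \eqref{twist}, Lemma \ref{sum} applies with $\Lambda=\Lambda(y)$ and $s=0$.

(iv) Let $y$ be a point of rank $k-1$ over $K_r$. Choose a coordinate projection $\pi:\R^N\to\R^{k-1}$ such that $\pi(y)$ has rank $k-1$. By Hardt triviality, outside a subset of $\R^{k-1}$ of dimension $<k-1$ the fibers of $\pi|_A$ have dimension $\leq1$ and $\partial$ can be computed fiber by fiber. Thus $(\partial c)(y^\chi)$ is the parity of the number of half-branches at $y^\chi$ of the fiber of $A$ over $\pi(y^\chi)$. Each half-branch meets each small sphere centered at $y^\chi$ exactly once, and $t_{r+1}$ is smaller than each positive element of $K_r$. So we must count the points $x\in A$ over $K_{r+1}$ such that
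\begin{equation}\label{sphere}
\pi(x)=\pi(y^\chi),\qquad\|x-y^\chi\|^2=t_{r+1}.
\end{equation}
These points have rank $k$, because $\partial x/\partial t_{r+1}$ is a non-zero vector of $\ker\pi$.

Let $X_\chi$ be the set of all solutions of \eqref{sphere} in $M$ of rank $k$. For $x\in X_\chi$, all exponents of $x-y^\chi$ have positive last coordinate, while those of $y^\chi$ have last coordinate zero. Hence $x$ determines $\chi$, the group $\Lambda(x)$ contains $\Lambda(y)$, and it has larger rank. Twisting \eqref{sphere} replaces $t_{r+1}$ by $\pm t_{r+1}$, and the sign is $+$ because the left-hand side remains a sum of squares. Now apply Lemma \ref{sum} with $s=1$.

(v) The map $f_*$ is bijective on unfiltered chains, and it respects the filtration by (iii). Let $f_*c_1=c_2$ with $c_2\in F^dC_k(X')$, and let $x$ have rank $k$. If $x\notin X$, then $c_1(x^\chi)=0$ for all $\chi$. If $x\in X$, then $f(x)$ has rank $k$ and $c_1(x^\chi)=c_2(f(x)^\chi)$, which has degree $\leq d$ in $\chi$.
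\end{proof}

\subsection{The graded complex}
Let $X$ be locally closed and let $q\geq0$. By Proposition \ref{ops}, the spaces
$$
W^q_k(X):=F^{k-q}C_k(X)/F^{k-q-1}C_k(X)
$$
form a complex $W^q(X)$ with differential $c\mapsto(\partial c)\cap X$. They vanish unless $q\leq k\leq\dim X$. A proper morphism $X\to X'$ sends the points of $\ol X\setminus X$ outside $X'$, so it induces a chain map. This map is an isomorphism if the morphism is a homeomorphism. If $Y\subset X$ is the intersection of $X$ with an analytic set, we have an exact sequence
\begin{equation}\label{ses}
0\to W^q(Y)\to W^q(X)\to W^q(X\setminus Y)\to0.
\end{equation}

\begin{thm}[Purity]\label{pure}
If $M$ is a compact manifold, then $H_k(W^q(M))=0$ for $k\neq q$, and $H_q(W^q(M))\cong H_q(M;\F)$.
\end{thm}
\begin{proof}
We may assume that $M$ is connected, of dimension $n$. Fix $c\in F^dC_k(M)$ and a subanalytic Whitney stratification of $M$ such that $c$ and $\partial c$ are represented by unions of strata of dimensions $k$ and $k-1$. Let $A$ be the union that represents $c$.

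\step{1}{Decomposition of the diagonal.}
By Thom's theorem there are closed manifolds $N_i$ of pure dimension and maps $\alpha_i:N_i\to M$ that represent a basis of $H_*(M;\F)$. We take the $\alpha_i$ analytic and transverse to the strata. The unoriented bordism of $M\times M$ is a free module over the bordism ring, with basis the maps $\alpha_i\times\alpha_j$ \cite[\S17]{cf}. Hence the diagonal is bordant to a sum of maps $N_i\times N_j\times P_{ij}\to M\times M$ that are constant along closed manifolds $P_{ij}$.

Doubling the bordism, we obtain a closed $(n+1)$-manifold $T$, a function $\theta$ on $T$ with regular value $0$, and maps $a,b:T\to M$ such that
$$
T_0:=\{\theta=0\}=M\sqcup\bigsqcup_{i,j}N_i\times N_j\times P_{ij}.
$$
Here $(a,b)$ is the diagonal on $M$ and is given by $\alpha_i\times\alpha_j$ on the other pieces. By the Grauert--Morrey theorem and analytic approximation relative to $T_0$, we may take all these data analytic.

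The map $a|_{T_0}$ is transverse to the strata. Embed $T$ in a Euclidean space, and replace $a$ by $\rho\circ(a+\theta\ell)$, where $\ell$ is a small affine map to $\R^N$. At each point outside $T_0$, the $1$-jet of the new map depends submersively on $\ell$. By Sard's theorem, for generic $\ell$ the map $a$ is transverse to each stratum $S$, and its critical points in $a^{-1}(S)$ form a set of dimension $\leq\dim S$.

\step{2}{The chain $h(c):=b_*(a^{-1}(A)\cap\{\theta>0\})$ belongs to $F^{d+1}C_{k+1}(M)$.}
Let $z$ be a point of $T$ of rank $k+1$, some twist of which lies in $a^{-1}(A)$. That twist avoids the critical points of $a$, so its image has rank $k$. Therefore $a(z)$ has rank $k$, and the value of the chain $a^{-1}(A)$ at $z^\chi$ is $c(a(z)^\chi)$. So this chain has degree $\leq d$, and we apply Proposition \ref{ops}(ii),(iii). In the same way we define $h(\partial c)$, whose degree exceeds that of $\partial c$ by at most one.

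\step{3}{The homotopy formula.}
By transversality, $\partial h(c)+h(\partial c)$ is the image under $b$ of the chain $a^{-1}(A)\cap T_0$. The piece $M$ of $T_0$ contributes $c$. The other pieces contribute the images of the $k$-chains $\alpha_i^{-1}(A)\times N_j\times P_{ij}$ under maps that factor through $N_j$. Such an image is zero unless $\dim N_j=k$, and in that case it is a multiple of $\alpha_{j*}[N_j]$. Thus
\begin{equation}\label{homotopy}
c+\Pi=\partial h(c)+h(\partial c),
\end{equation}
where $\Pi$ is a linear combination of the cycles $\alpha_{j*}[N_j]$ with $\dim N_j=k$. These cycles have degree $0$.

\step{4}{Conclusion.}
Let $d=k-q$ and assume that $c$ defines a cycle of $W^q(M)$, that is, $\partial c$ has degree $\leq d-2$. If $d\geq1$, then $\Pi$ and $h(\partial c)$ have degree $\leq d-1$. By \eqref{homotopy}, the class of $c$ is a boundary.

Chains of degree $0$ are cycles, so there is a natural map
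$$
H_q(W^q(M))=F^0C_q(M)/\partial F^1C_{q+1}(M)\to H_q(M;\F).
$$
It is onto because of the cycles $\alpha_{j*}[N_j]$. If $c$ lies in its kernel, then $\Pi$ is homologous to zero by \eqref{homotopy}. As the $\alpha_j$ represent a basis, $\Pi=0$ and $c=\partial h(c)$.
\end{proof}

\section{The virtual Poincar\'e polynomial and countable additivity}\label{s4}

\subsection{Construction of $\beta$}\label{constr}
By Lemma \ref{res}, \eqref{ses}, Theorem \ref{pure} and induction on the dimension, $W^q(X)$ has finite dimensional homology for each locally closed set $X$. Define
$$
\beta(X):=\sum_{q,k}(-1)^{k-q}\dim H_k(W^q(X))\,u^q.
$$
By \eqref{ses}, $\beta$ is additive for the decomposition of $X$ into a closed analytic part and its complement. By noetherian induction it extends uniquely to an additive function on constructible sets. Theorem \ref{pure} gives Theorem \ref{beta}(iii). With the notation of Lemma \ref{res},
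\begin{equation}\label{rec}
\beta(X)=\beta(\ol G)-\beta(D)+\beta(X\setminus X^\circ).
\end{equation}
Induction on the dimension now gives the assertions of Theorem \ref{beta} on the degree and the leading coefficient. Together with the K\"unneth formula it gives multiplicativity. In particular $\beta(X\times\R)=u\beta(X)$. Formula \eqref{rec} also proves uniqueness, so only Theorem \ref{beta}(ii) remains to be shown.

\subsection{Blocks and fine partitions}
A \emph{block of level $k$} is a constructible set $Y$, regarded as the set of pairs formed by a point of $Y$ and a real sequence $(x_i)_{i>k}$. We identify it with the block $Y\times\R^{l-k}$ of level $l\geq k$. A \emph{morphism} of blocks is a map given, at some common level, by a morphism of constructible sets and by the identity on the remaining coordinates. A \emph{cylinder} is a subset of a block given by a subanalytic set $S$ at some level $l$. We put $\vdim S:=\dim S-l$. The \emph{volume} of the block $Y$ of level $k$ is
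$$
\mu(Y):=\beta(Y)u^{-k}\in\Z((u^{-1})),
$$
and its degree is $\vdim Y$.

A \emph{fine partition} of a block $Y$ is a finite or countable family of injective morphisms $\Gamma_j\to Y$ with pairwise disjoint images, such that for each $c$ finitely many of the images cover the complement of a cylinder with $\vdim\leq-c$. The images need not be constructible. For each $c$, only finitely many $\Gamma_j$ have $\vdim\Gamma_j>-c$.

Let $E\to Y$ be a morphism defined at level $l$, and take $E$ at that level. The inverse image of a cylinder with $\vdim\leq-c$ has $\vdim\leq\dim E-c$. Hence \emph{fine partitions pull back to fine partitions}. Finitely many fine partitions of a block have a common refinement, given by fiber products.

\begin{thm}[Countable additivity]\label{count}
If $\{\Gamma_j\to Y\}_j$ is a fine partition, then $\mu(Y)=\sum_j\mu(\Gamma_j)$.
\end{thm}
\begin{proof}
By finite additivity we may assume that $Y$ is locally closed. We will resolve $Y$ by an exact complex whose Euler characteristic telescopes.

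\step{1}{Cells.}
A \emph{cell} is a block $G=\ol G\setminus D'$ with a distinguished \emph{boundary} $E=D\setminus D'$. Here $\ol G$ is a connected compact manifold and $D'\subset D\subsetneq\ol G$ are analytic sets. Put $G^\circ:=G\setminus E$.

Let $\Gamma\to\Phi$ be an injective morphism to a locally closed block. Apply Lemma \ref{res} repeatedly to $\Gamma$, and take the inverse image of $\Phi$ in each connected component of the resulting manifolds. We get finitely many cells with \emph{proper} morphisms $G\to\Phi$. They map the disjoint union of the sets $G^\circ$ bijectively onto the image of $\Gamma$, and $\mu(\Gamma)=\sum\mu(G^\circ)$.

\step{2}{Construction of a complex.}
For $i\geq0$ we construct a countable disjoint union of cells $\GG_i$. Denote the union of their boundaries by $\EE_i$, and put $\GG_i^\circ:=\GG_i\setminus\EE_i$. Set $\GG_{-1}:=\EE_{-1}:=Y$ and $d_{-1}:=0$, and regard $Y$ as its own boundary. On each cell of $\GG_i$ we define a finite formal sum $d_i$, with coefficients in $\F$, of proper morphisms to components of $\GG_{i-1}$. These morphisms are defined at the level of the cell, and the following holds.
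\begin{itemize}
\item[(a)] On each cell $G$ we have $d_i=\pi+\sum_l g_l$, where $\pi(G)\subset\EE_{i-1}$ and $g_l(G^\circ)\subset\GG_{i-1}^\circ$.
\item[(b)] The maps $\pi|_{G^\circ}$ form a fine partition of each boundary in $\EE_{i-1}$.
\end{itemize}
To obtain $\GG_0$ and $d_0=\pi$, apply Step 1 to the given morphisms $\Gamma_j\to Y$.

Suppose that $\GG_i$ has been constructed. Let $E$ be the boundary of one of its cells, and write $d_i=a_1+\cdots+a_m$ on that cell. By (b), the target of $a_l$ has a fine partition formed by its intersection with $\GG_{i-1}^\circ$ and by maps $\pi|_{G'^\circ}$, where $G'$ runs over certain cells of $\GG_i$. Pull these $m$ partitions back to $E$ and take their common refinement. A member $\Gamma$ of the refinement is indexed by a set $J\subset\{1,\ldots,m\}$ and by cells $G_l$ of $\GG_i$, for $l\in J$. At a sufficiently high level it is the subset of
$$
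\Phi:=\Big\{(e,(g_l)_{l\in J})\in E\times\prod_{l\in J}G_l:\ a_l(e)=\pi(g_l)\text{ for }l\in J\Big\}
$$
where $g_l\in G_l^\circ$ for $l\in J$ and $a_l(e)\in\GG_{i-1}^\circ$ for $l\notin J$. The block $\Phi$ is locally closed. Its projections to $E$ and to each $G_l$ are proper, since all the maps $a_l|_E$ and $\pi$ are proper.

Apply Step 1 to the inclusions $\Gamma\subset\Phi$. The resulting cells, for all $E$ and all $\Gamma$, form $\GG_{i+1}$. On them we put $\pi:=e$ and $d_{i+1}:=e+\sum_{l\in J}g_l$. Conditions (a) and (b) hold.

The boundary of a cell has smaller $\vdim$ than the cell, so the cells of $\GG_i$ have $\vdim\leq\vdim Y-i$. By induction on $i$, for each $c$ only finitely many cells in all have $\vdim>-c$.

\step{3}{We have $d_id_{i+1}=0$ as a formal sum of morphisms.}
Let $G$ be a cell of $\GG_{i+1}$ and let $x\in G^\circ$ have image $(e,(g_l))\in\Gamma$. Consider the formal sum of points of $\GG_{i-1}$
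$$
z:=d_id_{i+1}(x)=\sum_{l=1}^ma_l(e)+\sum_{l\in J}d_i(g_l).
$$
By (a), its part in $\EE_{i-1}$ is $\sum_{l\in J}(a_l(e)+\pi(g_l))=0$. For $i=0$ this says that $z=0$. For $i\geq1$, the sum $z$ is supported in $\GG_{i-1}^\circ$, and $d_{i-1}z=0$ by induction. The part of $d_{i-1}z$ in $\EE_{i-2}$ is $\pi(z)$, and $\pi$ is injective on $\GG_{i-1}^\circ$. So again $z=0$.

Different analytic maps on the connected manifold $\ol G$ agree only on a nowhere dense set. Choosing $x$ generic, we see that the morphisms that occur in $d_id_{i+1}$ cancel in pairs.

\step{4}{We have $\mu(Y)=\sum_{i\geq0}(-1)^i\mu(\GG_i)$.}
Fix $c$. Choose $L\geq c$ larger than the level of $Y$ and the levels of all cells with $\vdim>-c$. Keep only the cells of level $\leq L$, and regard them at level $L$. Let $q>L-c$. The complex $W^q$ of a cell with $\vdim\leq-c$ is zero. By Step 3 we get a finite complex of complexes
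\begin{equation}\label{double}
\cdots\to W^q(\GG_1)\to W^q(\GG_0)\to W^q(Y)\to0.
\end{equation}
We claim that it is exact. In each degree $k\geq q$, Proposition \ref{ops}(i) gives
$$
W^q_k(\GG_i)=A_i\oplus B_i,\qquad A_i:=W^q_k(\GG_i^\circ),\quad B_i:=W^q_k(\EE_i).
$$
By (a), the component $A_{i+1}\to B_i$ of $d_{i+1}$ is $\pi_*$. By (b), $\pi$ is injective and misses only a set of dimension $\leq L-c<k$. So $\pi_*$ is bijective by Proposition \ref{ops}(v). It follows that $W^q_k(\GG_i)=A_i\oplus d_{i+1}(A_{i+1})$. As $d_i$ is injective on the first summand and zero on the second, \eqref{double} is exact.

Taking Euler characteristics, we find that the two sides of the formula have the same coefficient of $u^{q-L}$. This covers all exponents $>-c$, and $c$ is arbitrary.

\step{5}{Conclusion.}
The \emph{defect} of a fine partition is the volume of the block minus the sum of the volumes of the members. Let $\delta_i$ be the sum of the defects of the partitions of the boundaries in $\EE_i$ given by (b). Thus $\delta_{-1}$ is the defect of the original partition, and
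$$
\mu(\GG_i)=\mu(\GG_i^\circ)+\mu(\EE_i)=\mu(\EE_{i-1})-\delta_{i-1}+\mu(\EE_i).
$$
Substituting in Step 4, we obtain $\delta_{-1}=\sum_{i\geq0}(-1)^i\delta_i$.

Consider the assertion: \emph{each fine partition of each locally closed block $Y$ has defect of degree $\leq\vdim Y-c$}. It is clear for $c=0$. The boundaries in $\EE_i$, for $i\geq0$, are locally closed and have $\vdim\leq\vdim Y-1$. By the last formula, the assertion for $c$ implies the assertion for $c+1$. Hence all defects are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
A bijective morphism is a fine partition with one member, so (ii) follows from Theorem \ref{count}. The rest was proved in \ref{constr}.
\end{proof}

\begin{cor}\label{linear}
Let $X\subset M\times\R^a$ be constructible. Let $b$ be a vector and $L$ a matrix with entries in $\an(M)[v_1,\ldots,v_a]$, and assume that $L$ has constant rank $r$ on $X$. Then $\{(x,w):x\in X,\ w\in b(x)+\operatorname{im}L(x)\}$ is constructible, and its polynomial $\beta$ is $u^r\beta(X)$.
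\end{cor}
\begin{proof}
The set is defined by the vanishing of minors. Partition $X$ into constructible pieces $X_i$, on each of which a fixed minor of order $r$ of $L$ does not vanish. Over $X_i$, the projection to the corresponding $r$ coordinates of $w$ is a bijective morphism onto $X_i\times\R^r$.
\end{proof}

\section{Arcs and one-sheeted maps}\label{s5}

We order $\Z((u^{-1}))$ by declaring positive the series with positive leading coefficient. A non-empty block has positive volume. A convergent sum of non-negative series is non-negative, and it is zero only if all its terms are zero.

\subsection{Change of variables}
Let $\tau:M\to V$ be one-sheeted, with $0\in V$, and put $M_0:=\tau^{-1}(0)$. Let $\Sigma$ be the set of critical values of $\tau$. It is closed, subanalytic and nowhere dense, and $\tau$ is an analytic isomorphism over $V\setminus\Sigma$. Define the constructible sets
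$$
J_l:=\{(p,v_1,\ldots,v_l):\ p\in M_0,\ v_i\in T_pM\}\subset M\times\R^{Nl}.
$$
To $j\in J_l$ we attach the arc $\gamma_j(s):=\rho(p+v_1s+\cdots+v_ls^l)$. This identifies $J_l$ with the set of $l$-jets of arcs of $M$ centered on $M_0$. The Taylor coefficients of an analytic function along $\gamma_j$ are polynomials in the $v_i$ with coefficients in $\an(M)$.

For a constructible set $B\subset J_l$ put $\mu(B):=\beta(B)u^{-nl}$. This has degree $\leq n$. By Corollary \ref{linear}, it does not change if $B$ is replaced by its inverse image in $J_{l+1}$.

Let $e_\tau(\gamma)$ be the order of $\det(d\tau)$ along the arc $\gamma$. It is half the order of the global function $\Delta_\tau:=\det(d\tau\circ d\tau^*)\in\an(M)$. The condition $e_\tau=e$ depends only on the $e$-jet, and it defines a constructible set $B_e(\tau)\subset J_e$. Put
$$
I(\tau):=\sum_{e\geq0}\mu(B_e(\tau))\,u^{-e}.
$$

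\begin{thm}[Change of variables]\label{change}
Let $\tau$ be one-sheeted.
\begin{itemize}
\item[(i)] $I(\tau)\leq1$.
\item[(ii)] If $\tau$ is a weak modification, then $I(\tau)=1$.
\item[(iii)] If $I(\tau)=1$, then each analytic arc $\eta$ at $0$ with $\eta(t)\notin\Sigma$ for small $t>0$ lifts to an analytic arc of $M$.
\end{itemize}
\end{thm}
\begin{proof}
The formal arcs of $\R^n$ at $0$ form a block $\mathcal L$ of volume $1$, given at level $nk$ by the space $\R^{nk}$ of $k$-jets. We construct a fine partition of $\mathcal L$.

\step{1}{There is $m\geq1$ such that each arc $\eta$ as in {\em(iii)} satisfies $\eta(s^m)=\tau(\gamma(s))$ for some analytic arc $\gamma$.}
Near $0$ and outside $\Sigma$, the inverse of $\tau$ is a bounded subanalytic map. It is piecewise given by finitely many terms (see \ref{puiseux}). Let $m$ be the product of the orders of all the roots that occur in them. The value of such a term along $\eta$ is a convergent Laurent series in $t^{1/m}$. A bounded one is a power series.

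\step{2}{Hensel's lemma.}
If $e_\tau(\gamma)=e$, then $\tau$ maps the analytic arcs with the same $e$-jet as $\gamma$ bijectively onto
$$
\tau(\gamma)+s^{e+1}d\tau(\gamma)\,\R\{s\}^n.
$$
This is the computation of \cite[Lem.~3.4]{dl}. In local coordinates, Cramer's rule gives
$$
\tau(\gamma+s^{e+1}w)=\tau(\gamma)+s^{e+1}d\tau(\gamma)\big(w+sQ(s,w)\big)
$$
with $Q$ analytic. By the implicit function theorem, $w\mapsto w+sQ(s,w)$ is a bijection of $\R\{s\}^n$.

For $j\in B_e(\tau)$, the module $L_j:=s^{e+1}d\tau(\gamma_j)\R[[s]]^n$ has colength $e$ in $s^{e+1}\R[[s]]^n$ and contains $s^{2e+1}\R[[s]]^n$. It is spanned by the columns of $s^{e+1}d(\tau\circ\rho)(p+\sum v_is^i)$. So its truncations are column spaces of matrices as in Corollary \ref{linear}, and
$$
\Gamma_e:=\{(j,\eta)\in B_e(\tau)\times\R^{2ne}:\ \eta(s^m)\in\tau(\gamma_j)+L_j\}
$$
is constructible. Regard it as a block of level $2ne$, and map it to $\mathcal L$ by the second projection. For an analytic arc $\eta$, the pair $(j,\eta)$ belongs to this block if and only if $\eta(s^m)=\tau(\gamma(s))$ for an analytic arc $\gamma$ with $e$-jet $j$.

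\step{3}{The maps $\Gamma_e\to\mathcal L$ form a fine partition.}
An arc $\gamma$ with $e_\tau(\gamma)<\infty$ avoids the critical locus for small $s\neq0$, so it is determined by $\tau(\gamma)$. Hence an analytic arc $\eta$ comes from at most one pair $(e,j)$. As each non-empty cylinder contains analytic arcs, the maps are injective and have disjoint images.

Let $\eta$ be an analytic arc outside the images of $\Gamma_0,\ldots,\Gamma_{e_0}$. By Step 1, either $\eta(t)\in\Sigma$ for small $t>0$, or $\eta(s^m)=\tau(\gamma(s))$ with $e_\tau(\gamma)>e_0$. By the \L ojasiewicz inequality near $M_0$, a fixed power of the distance to the critical locus is bounded by a multiple of $\Delta_\tau$. So in both cases
$$
\dist(\eta(t),\Sigma)=O(t^{\kappa e_0})\quad\text{as }t\to0^+,
$$
where $\kappa>0$ depends only on $\tau$. By Lemma \ref{thin}, the complement of these images lies in a cylinder whose $\vdim$ tends to $-\infty$ with $e_0$.

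\step{4}{Computation of volumes.}
Let $\Gamma'_e\subset\Gamma_e$ be the part where $v_i=0$ for all $i$ not divisible by $m$, and let $\Gamma''_e:=\Gamma_e\setminus\Gamma'_e$. On $\Gamma'_e$ we have $\gamma_j(s)=\gamma_{j'}(s^m)$, where $e=me'$ and $j'\in B_{e'}(\tau)$. In particular $\Gamma'_e$ is empty unless $m$ divides $e$. The vector
$$
d\tau(\gamma_{j'})^{-1}\big(\eta-\tau(\gamma_{j'})\big)
$$
is a Laurent series in $t=s^m$. Its order in $s$ exceeds $e$ if and only if its order in $t$ exceeds $e'$. So the condition that defines $\Gamma'_e$ reads
\begin{equation}\label{unram}
\eta\in\tau(\gamma_{j'})+t^{e'+1}d\tau(\gamma_{j'})\R[[t]]^n.
\end{equation}
For fixed $j'$, the $2e$-jets that satisfy \eqref{unram} form an affine space of dimension $n(2e-e')-e'$. By Corollary \ref{linear}, $\mu(\Gamma'_{me'})=\mu(B_{e'}(\tau))u^{-e'}$. Theorem \ref{count} now gives
$$
1=I(\tau)+\sum_{e\geq0}\mu(\Gamma''_e).
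$$
This proves (i), and shows that $I(\tau)=1$ if and only if all the sets $\Gamma''_e$ are empty.

If they are empty, each arc $\eta$ as in (iii) satisfies \eqref{unram} for some $j'$, and it lifts by Step 2. This proves (iii). Finally, suppose that $\tau$ is a weak modification and that $\Gamma''_e\neq\varnothing$. By Lemma \ref{thin}, the image of $\Gamma''_e$ contains an analytic arc $\eta$ that avoids $\Sigma$ for small $t>0$ and has an analytic lift $\delta$. The arc $\gamma$ given by Step 2 must then be $\delta(s^m)$. Its jet involves only powers of $s^m$, contrary to the definition of $\Gamma''_e$. This proves (ii).
\end{proof}

\begin{examples}
For the blowing-up of $\R^2$ at the origin we have $\mu(B_e)=(u^2-1)u^{-e}$ for $e\geq1$, so $I=1$. For $\tau(x)=x^3$ we have $\mu(B_{2i})=(u-1)u^{-i}$ for $i\geq1$, so $I=(u^2+u+1)^{-1}<1$.
\end{examples}

\subsection{The inverse mapping theorem}

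\begin{proof}[Proof of Theorem \ref{main}]
The map $\sigma':=g\circ\sigma$ is proper and surjective. The chain rule and continuity give $\Delta_{\sigma'}\geq c^2\Delta_\sigma$, so its critical locus is nowhere dense. It is injective on a dense open set. If two non-critical points had the same image, a whole open set would have two preimages in that dense open set. Hence $\sigma'$ is one-sheeted.

Fix a point of $V$. After translations we may assume that it is $0$ and that $g(0)=0$. Then $\sigma$ and $\sigma'$ have the same fiber $M_0$, and $e_{\sigma'}(\gamma)\leq e_\sigma(\gamma)$ for each analytic arc $\gamma$ centered on $M_0$. For $e'\leq e$, let $B_{e,e'}\subset J_e$ be the constructible set where $e_\sigma=e$ and $e_{\sigma'}=e'$. By Theorem \ref{change}(ii),
\begin{equation}\label{one}
\sum_{e'\leq e}\mu(B_{e,e'})u^{-e}=I(\sigma)=1.
\end{equation}
For fixed $e'$, the sets $B_{e,e'}$ define disjoint subsets of $B_{e'}(\sigma')$. By Theorem \ref{change}(i), for each $e_0$,
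\begin{equation}\label{two}
1\geq I(\sigma')\geq\sum_{e'\leq e\leq e_0}\mu(B_{e,e'})u^{-e}+\sum_{e'<e\leq e_0}\mu(B_{e,e'})(u^{-e'}-u^{-e}).
\end{equation}
By \eqref{one}, the first sum in \eqref{two} differs from $1$ by a series of degree $<n-e_0$. All terms of the second sum are non-negative. A non-empty set $B_{e,e'}$ with $e'<e$ would contribute a positive term independent of $e_0$, which contradicts \eqref{two} for large $e_0$. So all these sets are empty. Letting $e_0\to\infty$, we also get $I(\sigma')=1$.

(i) We have shown that $e_{\sigma'}(\gamma)=e_\sigma(\gamma)$ whenever the latter is finite. By the curve selection lemma, $\Delta_{\sigma'}/\Delta_\sigma=\det(dg)^2\circ\sigma$ is bounded near the compact set $M_0$. As $\sigma$ is proper, $\det(dg)$ is bounded near $0$.

(ii) Theorem \ref{change}(iii) applies to $\sigma'$ at each point of $V'$. Replacing $t$ by $-t$ if necessary, we see that each analytic arc not contained in the set of critical values of $\sigma'$ lifts. So $\sigma'$ is a weak modification, and $g^{-1}\circ\sigma'=\sigma$ is analytic.

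(iii) We argue as in \cite[\S2]{ca}. The map $f:=g^{-1}$ is continuous and subanalytic, so it is locally H\"older of some exponent $\alpha>0$. Let $\eta$ be an analytic arc of $V'$. By Lemma \ref{thin} and (ii), for each $k$ there is an analytic arc $\eta_k=\sigma'\circ\gamma_k$ with the same $k$-jet as $\eta$, where $\gamma_k$ is analytic. Then $f\circ\eta_k=\sigma\circ\gamma_k$ is analytic, and
$$
f(\eta(t))-f(\eta_k(t))=O(|t|^{\alpha k}).
$$
The function $f\circ\eta$ has convergent Puiseux expansions for $t\geq0$ and for $t\leq0$. As $k$ is arbitrary, both are given by one power series in $t$. Thus $f\circ\eta$ is analytic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Put $g:=f^{-1}$. Both maps are subanalytic, and on a dense open set $\det(dg)=1/(\det(df)\circ g)$. So (i) follows from Theorem \ref{main}.

If $f$ is Lipschitz, then $df$ is bounded. By (i) and Cramer's rule, $dg$ is bounded on a dense open subanalytic set. A continuous subanalytic map with this property is Lipschitz on a ball, which proves (ii).

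If $f$ is of class $C^1$, then $\det(df)$ is continuous, and by (i) it does not vanish at $0$. The classical inverse function theorem gives (iii).
\end{proof}

\end{document}
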